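\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Bp}{\mathbf{B}_{\mathrm{dR}}^{+}}
\newcommand{\Bd}{\mathbf{B}_{\mathrm{dR}}^{+,\dagger}}
\newcommand{\Ld}{\mathbf{L}_{K,\infty}^{+,\dagger}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wh}{\widehat}
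\newcommand{\ol}{\overline}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Stokes structures over the convergent de Rham period ring]{Stokes structures and Galois representations over the convergent de Rham period ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Galois representations over the convergent de Rham period ring $\Bd$, with no condition on the Sen weights. They form a tensor category equivalent to that of $\Bp$-representations with a \emph{Stokes structure}: a sequence of unipotent matrices attached to the near-resonances among the weights, taken up to exponentially bounded error. We compute Galois cohomology from these data. It follows that the non-Liouville hypotheses in the comparison, uniqueness and equivalence theorems of Gao and Wang are all necessary, and that a direct sum of any number of characters can have an irreducible convergent lattice. Non-trivial Stokes structures already occur for two-dimensional $\Qp$-representations.
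\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the category of Galois representations over
\[
\Bd=\varinjlim_m \mathbf{A}_{\mathrm{inf}}\langle \xi/p^m\rangle[1/p]\subset \Bp ,
\]
the ring of germs of functions at the de Rham point of the Fargues--Fontaine curve. This ring goes back to Colmez \cite{Col08}. Gao and Wang \cite{GW} showed that its representations behave like Fontaine's $\Bp$-representations \cite{Fon04} when the Sen weights avoid $p$-adic Liouville numbers. We first recall their result. In \S\ref{ss:class} we describe the whole category, and in \S\ref{ss:cons} we state the consequences.

Throughout, $K$ is a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$, and $v$ is the valuation of $\Kb$ with $v(p)=1$. Put $K_m=K(\mu_{p^m})$, $K_\infty=\bigcup_m K_m$, $G_K=\Gal(\Kb/K)$, $H_K=\Gal(\Kb/K_\infty)$ and $\Gamma_K=G_K/H_K$. Let $\chi$ be the cyclotomic character, $\ell=\log\chi$, and $\eta_\lambda=\exp(\lambda \ell)$ for $\lambda\in\Zp$. We write $\Rep_G(A)$ for the category of finite free $A$-modules with a continuous semilinear $G$-action. Subrepresentations are required to be direct summands as modules. A \emph{convergent lattice} in $W\in\Rep_{G_K}(\Bp)$ is an object $W^\dagger\in \Rep_{G_K}(\Bd)$ contained in $W$ with $W^\dagger\otimes\Bp=W$. The Sen weights of $W$ are those of $W/tW$.

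For $\alpha\in\Kb$, the number $\type(\alpha)$ is the radius of convergence of $\sum_{n\ge0,\,n\neq\alpha}z^n/(\alpha-n)$. Thus
\begin{equation}\label{eq:type}
\type(-\alpha)=0\iff \limsup_{n\to+\infty} v(\alpha+n)/n=+\infty ,
\end{equation}
and in that case $\alpha\in\Zp\setminus\Q$.

\begin{thm}[{\cite[Thms 12.1, 12.2, 12.5]{GW}}]\label{thm:GW}
Let $W\in\Rep_{G_K}(\Bp)$ have Sen weights $\lambda_1,\dots,\lambda_r$.
\begin{enumerate}
\item $W$ has a convergent lattice. It is unique if $\type(\lambda_i-\lambda_j)>0$ for all $i,j$.
\item If $\type(-\lambda_i)>0$ for all $i$, every convergent lattice has the same cohomology as $W$.
\item Let $S\subset\Kb$ be a subgroup containing $\Z$ whose elements all have positive type. Then base change $\Rep^S_{G_K}(\Bd)\to\Rep^S_{G_K}(\Bp)$ is an equivalence between the subcategories of objects with Sen weights in $S$.
\end{enumerate}
\end{thm}

Examples of rank one and two in \cite[Examples 10.6, 12.3]{GW} show that these conclusions can fail for other weights. We determine exactly what base change forgets.

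\subsection{Classification results}\label{ss:class}

\begin{construction}
Here is a summary of the definitions in \S\ref{sec:formal} and \S\ref{sec:scales}. Fontaine attaches to $W$ a connection $\phi$ over $K_\infty((t))$. For $\alpha\in\Zp$, its generalized $\alpha$-eigenspace has a natural $K$-form $P_{\alpha,K}(W)$.

Let $T$ be a large integer, the \emph{scale}. A Sen weight $\lambda\notin\Z$ is \emph{active} at $T$ if $v(\lambda+n)\ge T$ for some integer $0<n<T$. Let $N_T(W)$ be the sum of the corresponding spaces $P_{\lambda+n,K}(W)$. Its dimension is at most the rank of $W$. We use only \emph{generic} scales, meaning those which are far from such integers $n$ in ratio. For these,
\[
U_T(W)=1+N_T(\End W)
\]
is a unipotent group, and for $T\le T'$ there is a homomorphism $U_{T'}\to U_T$, written $u\mapsto u|_T$. A family of vectors or matrices indexed by $T$ is \emph{moderate} if its valuation is bounded below by $-cT$ for some $c$.

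A \emph{Stokes function} on $W$ is a family $u_T\in U_T(W)$ such that
\begin{enumerate}
\item[(S1)] $u_T^{-1}\phi(u_T)$ is moderate;
\item[(S2)] $u_T^{-1}\cdot u_{T'}|_T$ is moderate as long as $T'/T$ stays bounded.
\end{enumerate}
A \emph{Stokes structure} is a Stokes function up to right multiplication by moderate families. Let $\St_K$ be the category of pairs $(W,u)$ with $u$ a Stokes structure on $W$. A morphism $(W,u)\to(W',u')$ is a morphism $f\colon W\to W'$ such that $(u'_T)^{-1}fu_T$ is moderate. The tensor product is $(W\otimes W',u\otimes u')$.
\end{construction}

\begin{introthm}[Classification, cf.\ \S\ref{sec:class}]\label{thm:A}
Base change to $\Bp$ lifts to an equivalence of tensor categories
\[
\Rep_{G_K}(\Bd)\simeq\St_K .
\]
In particular, for every $W\in\Rep_{G_K}(\Bp)$, the convergent lattices in $W$ are in canonical bijection with the Stokes structures on $W$.
\end{introthm}

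When the differences of the weights have positive type, $U_T(W)$ is trivial. So Theorem \ref{thm:A} contains parts (1) and (3) of Theorem \ref{thm:GW}.

\begin{proof}[Idea of proof]
After decompletion, a convergent lattice is given by a formal gauge transformation $F$, whose coefficients can grow arbitrarily fast. Modulo $t^T$, group the eigenvalues of $\phi$ into congruence classes modulo $p^T$. A resultant computation shows that the projectors onto these clusters have norm $p^{O(T)}$, however close the eigenvalues inside a cluster are. Hence, modulo $t^T$ and up to a moderate factor, $F$ equals the sum $u_T$ of its resonant terms. Condition (S2) is what is needed to rebuild $F$ from the $u_T$. An averaging argument turns Galois stability of the lattice into $K$-rationality of the $u_T$.
\end{proof}

\subsection{Cohomology and convergence results}\label{ss:cons}

Let $\cH(W,u)$ be the $K$-vector space of families $x_T\in N_T(W)$ for which $\left(\begin{smallmatrix}u_T&x_T\\0&1\end{smallmatrix}\right)$ satisfies (S1) and (S2), modulo the families with $u_T^{-1}x_T$ moderate.

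\begin{introthm}[Cohomology, cf.\ \S\ref{sec:coh}]\label{thm:B}
Let $W^\dagger$ correspond to $(W,u)$, with Sen weights $\lambda_1,\dots,\lambda_r$.
\begin{enumerate}
\item There is an exact sequence
\[
0\to H^0(G_K,W^\dagger)\to H^0(G_K,W)\to\cH(W,u)\to H^1(G_K,W^\dagger)\to H^1(G_K,W)\to0 .
\]
\item If $\type(-\lambda_i)>0$ for all $i$, then $\cH(W,u)=0$. Otherwise $\cH(W,u)$ and $H^1(G_K,W^\dagger)$ have dimension at least $2^{\aleph_0}$.
\end{enumerate}
\end{introthm}

Let $P(W)$ be the sum of all generalized eigenspaces of $\phi$ over $\Kb$. Let $\fs(W)\subset P(\End W)$ be the sum of the generalized $\alpha$-eigenspaces with $\type(-\alpha)=0$.

\begin{introthm}[Convergence, cf.\ \S\ref{sec:conv}]\label{thm:C}
Let $W\in\Rep_{G_K}(\Bp)$ have Sen weights $\lambda_1,\dots,\lambda_r$.
\begin{enumerate}
\item The Stokes function $1$ defines a canonical convergent lattice in $W$. This gives a fully faithful exact tensor functor $\Rep_{G_K}(\Bp)\to\Rep_{G_K}(\Bd)$.
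\item The convergent lattice is unique if and only if $\type(\lambda_i-\lambda_j)>0$ for all $i,j$. Otherwise $W$ has at least $2^{\aleph_0}$ pairwise non-isomorphic convergent lattices.
\item Let $S\subset\Kb$ be a $G_K$-stable subset. Then $\Rep^S_{G_K}(\Bd)\to\Rep^S_{G_K}(\Bp)$ is an equivalence if and only if $\type(\lambda-\mu)>0$ for all $\lambda,\mu\in S$.
\item Let $W'\subset W$ be a subrepresentation such that $\fs(W)$ preserves $P(W')$. Then $W'$ comes from a subrepresentation of every convergent lattice in $W$. There is a convergent lattice from which no other subrepresentation of $W$ comes.
\end{enumerate}
\end{introthm}

Galois stability in (3) is no restriction, since the set of Sen weights of any object is $G_K$-stable.

\begin{example}
(1) Let $W=\Bp(\eta_\lambda)\oplus\Bp$ with $\lambda\in\Zp\setminus\Z$. The numbers $\lambda$ and $-\lambda$ are never active at the same scale. So $N_T(\End W)$ has square zero, and (S1), (S2) are linear conditions. By Theorems \ref{thm:A} and \ref{thm:B}, the convergent lattices in $W$ are parametrized by
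\[
H^1(G_K,\Bd(\eta_\lambda))\times H^1(G_K,\Bd(\eta_{-\lambda})).
\]

(2) By \eqref{eq:type} and Baire's theorem, there is $\lambda\in\Zp$ with $\type(\lambda)=\type(-\lambda)=0$. Let $W=\bigoplus_{i=1}^r\Bp(\eta_{i\lambda})$. Its subrepresentations are the partial sums, and $\fs(W)$ contains the elementary matrices in positions $(i,i\pm1)$. By Theorem \ref{thm:C}(4), $W$ has an \emph{irreducible} convergent lattice.
\end{example}

For $K/\Qp$ finite, we also show in \S\ref{sec:add} that there are two-dimensional $\Qp$-representations $V$ for which $V\otimes\Bd$ has a non-trivial Stokes structure.

\subsection{Comparison with earlier work}

From \cite{GW} we use the decompletion theorem (Theorem \ref{thm:decomp} below), but not Theorem \ref{thm:GW}. A geometric approach to decompletion is developed in \cite{ALBRCS}. Theorem \ref{thm:GW}(2) is deduced in \cite{GW} from Clark's theorem \cite{Cla66}; its case $W=\Bp$ is due to Wiersig (see \cite[\S1]{GW}). The ``if'' statements in Theorems \ref{thm:B}(2) and \ref{thm:C}(2),(3) are therefore known or immediate from \cite{GW}, and we only recover them. Theorem \ref{thm:C}(1) is a functorial form of the existence proof in \cite{GW}, which rests on Fontaine's classification.

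For connections, the theory with non-Liouville exponents is in \cite[Ch.~13]{Ked22}. Kedlaya \cite{Ked15} decomposes connections on annuli along Liouville partitions of the exponents. Van der Put and Taelman \cite{vdPT} study the divergence caused by Liouville exponents and its effect on differential Galois groups, with complete results in order two. We claim no novelty for rank two phenomena at the level of connections. Keeping only resonant terms is the idea behind the Poincar\'e--Dulac normal form. Our terminology, and the shape of Theorem \ref{thm:A}, are borrowed from the Malgrange--Sibuya classification of complex irregular singularities \cite{BV89}, although our connections are regular.

\subsection{Structure of the paper}
In \S\ref{sec:formal} we translate the problem into one about connections. In \S\ref{sec:scales} we define Stokes structures. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:class}, \S\ref{sec:coh} and \S\ref{sec:conv}. The addendum \S\ref{sec:add} concerns $\Qp$-representations.

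\section{Formal connections and their lattices}\label{sec:formal}

In this section we replace convergent lattices by lattices in a connection with constant coefficients.

The letter $L$ denotes a finite extension of $K$ in $\Kb$, which we enlarge when needed. Let $L\{t\}$ be the ring of power series with positive radius of convergence. Put
\[
\Ld=\bigcup_m K_m\{t\},\qquad R=\bigcup_L L\{t\}[1/t],\qquad \wh R=\bigcup_L L((t)),\qquad \partial=t\frac{d}{dt}.
\]
The group $G_K$ acts on coefficients and by $g(t)=\chi(g)t$. We write $H^0(\phi,-)$ and $H^1(\phi,-)$ for the kernel and cokernel of an operator $\phi$.

\begin{thm}[{\cite{Fon04}; \cite[Thms 1.1, 7.2]{GW}}]\label{thm:decomp}
Base change gives equivalences of tensor categories
\[
\Rep_{\Gamma_K}(K_\infty[[t]])\simeq\Rep_{G_K}(\Bp),\qquad \Rep_{\Gamma_K}(\Ld)\simeq\Rep_{G_K}(\Bd).
\]
Let $D$ and $D^\dagger$ correspond to $W$ and $W^\dagger$. On each of them the action of $\Gamma_K$ differentiates to a $K_\infty$-linear operator $\phi$ satisfying the Leibniz rule for $\partial$. Its eigenvalues modulo $t$ are the Sen weights. There are natural isomorphisms
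\[
H^i(G_K,W)\otimes_KK_\infty\simeq H^i(\phi,D),\qquad H^i(G_K,W^\dagger)\otimes_KK_\infty\simeq H^i(\phi,D^\dagger),
\]
and the spaces $H^i(G_K,W)$ are finite-dimensional.
\end{thm}

\begin{construction}\label{cons:P}
Let $W$ have rank $r$. Put $\ol D=\Kb\otimes_{K_\infty}D[1/t]$, with the diagonal action of $G_K$. Let $P_\alpha=P_\alpha(W)\subset\ol D$ be the generalized $\alpha$-eigenspace of $\phi$, and let $P=P(W)=\bigoplus_{\alpha\in\Kb}P_\alpha$. Then $tP_\alpha=P_{\alpha+1}$ and $gP_\alpha=P_{g\alpha}$.

Over any field $E$ of characteristic zero, a regular connection over $E[[t]]$ has, after inverting $t$, a basis in which the matrix of $\phi$ is constant \cite[Lem 8.4, Prop 8.5]{GW}. Expanding in powers of $t$ shows that $P$ is the $\Kb[t^{\pm1}]$-span of any such basis of $D[1/t]$. So $P$ is free of rank $r$, and $W\mapsto P(W)$ commutes with tensor products and duals.

Choose a set $\Sigma$ of representatives for the Sen weights modulo $\Z$. An \emph{adapted basis} is a basis $e_1,\dots,e_r$ of $\bigoplus_{\lambda\in\Sigma}P_\lambda$ with $e_i\in P_{\lambda_i}$, $\lambda_i\in\Sigma$. It is a $\Kb[t^{\pm1}]$-basis of $P$, in which $\phi=\partial+\Lambda$ for a constant matrix $\Lambda$. On endomorphisms, $\phi(F)=\partial F+[\Lambda,F]$.

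Finally put $\wh P=\wh R\otimes_{\Kb[t^{\pm1}]}P\subset\ol D$. An element of $\wh P$ has a well-defined component in each $P_\alpha$.
\end{construction}

\begin{lemma}\label{lem:exp}
Let $x\in\wh P$. For all $g$ in some open subgroup of $G_K$ we have $gx=\exp(\ell(g)\phi)x$, where the series converges componentwise.
\end{lemma}

\begin{proof}
The finite-dimensional space $P_\alpha$ is stable under an open subgroup. It embeds in $\Kb\otimes_{K_\infty}(t^{-n}D/t^nD)$ for $n\gg0$, where the formula holds by the definition of $\phi$. So for $L$ large, the formula holds for $g\in G_L$ on an adapted basis, and $\chi(g)^n=\exp(n\ell(g))$ for all $n$. It then holds on the $L((t))$-span of that basis.
\end{proof}

\begin{construction}[$K$-forms]\label{cons:K}
On $\bigoplus_{\alpha\in\Zp}P_\alpha$ define a new semilinear action of $G_K$ by
\[
g*x=\exp(-\ell(g)\phi)(gx).
\]
The series converges because $\ell(g)\in2p\Zp$ and $\phi-\alpha$ is nilpotent on $P_\alpha$. This action preserves each $P_\alpha$ and commutes with $\phi$. It is functorial, and it respects composition of endomorphisms because $\phi$ is a derivation. By the proof of Lemma \ref{lem:exp}, a single group $G_L$ fixes all the vectors $t^ne_i$ with $\lambda_i\in\Zp$.

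By Galois descent, the $*$-invariants $P_{\alpha,K}\subset P_\alpha$ are a $K$-form of $P_\alpha$. Their coordinates lie in $L[t^{\pm1}]$, with $L$ independent of $\alpha$. If $2(p-1)$ divides $n$, then $\chi^n=\eta_n$, so $t^nP_{\alpha,K}=P_{\alpha+n,K}$.
\end{construction}

A \emph{lattice} in $\wh P$ is the $R$-span of an $\wh R$-basis. We call it \emph{stable} if both $\phi$ and $G_K$ preserve it.

\begin{prop}\label{prop:dict}
The map $W^\dagger\mapsto M=\Kb\otimes_{K_\infty}D^\dagger[1/t]$ is a bijection from convergent lattices in $W$ to stable lattices in $\wh P$. It respects tensor products. A morphism $W\to W'$ maps $W^\dagger$ into $W'^\dagger$ if and only if it maps $M$ into $M'$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:decomp}, convergent lattices correspond to $\Gamma_K$-stable $\Ld$-lattices $D^\dagger\subset D$ on which the action is continuous. In a basis of $D^\dagger$, the matrix of $\phi$ has entries in some $K_m[[t]]$. The $K_m((t))$-span of this basis therefore contains a basis with constant matrix, which is a basis of $P$. Hence $M$ is a stable lattice in $\wh P$.

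Conversely let $M$ be stable. The group $H_K$ acts discretely on $\ol D$, so $M=\Kb\otimes_{K_\infty}M^{H_K}$. Since $\Ld$ is a discrete valuation ring with completion $K_\infty[[t]]$, the module $D^\dagger=M^{H_K}\cap D$ is the unique $\Ld$-lattice in $D$ giving rise to $M$. It is stable under $\Gamma_K$ and $\phi$. In a basis of $D^\dagger$, the operator $\phi$ is a bounded endomorphism of some Banach space $K_m\langle t/p^s\rangle^r$. By Lemma \ref{lem:exp}, every $\gamma$ near $1$ acts on this basis by $\exp(\ell(\gamma)\phi)$, which is continuous in $\gamma$ for the operator norm. So the action on $D^\dagger$ is continuous. The other assertions follow from these descriptions.
\end{proof}

\section{Generic scales and Stokes structures}\label{sec:scales}

\subsection{Generic scales}

\begin{defn}
For $\alpha\in\Kb$ and an integer $a\ge2$, let $\cT(\alpha,a)$ be the set of integers $T\ge a$ such that
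\[
v(\alpha+n)<T\quad\text{for every integer $n$ with } T/a\le|n|\le aT .
\]
A set of integers is \emph{large} if it contains a finite intersection of such sets. A statement holds \emph{for generic $T$} if it holds on a large set. Families indexed by $T$ need only be defined for generic $T$.
\end{defn}

\begin{lemma}\label{lem:large}
For every large set $\cT$ there is a constant $C$ such that $\cT$ meets $[X,CX]$ for all sufficiently large integers $X$.
\end{lemma}

\begin{proof}
We may take $\cT=\bigcap_{i=1}^q\cT(\alpha_i,a)$. Suppose $X\geq a$ and $p^X>2a^{3q+1}X$. For each $i$, at most one integer $n$ with $|n|\le a^{3q+1}X$ satisfies $v(\alpha_i+n)\ge X$. The intervals $[T/a,aT]$ for $T=a^{3j}X$, $0\le j\le q$, are disjoint. So each $\alpha_i$ excludes at most one of these $q+1$ values of $T$.
\end{proof}

We say that $\alpha$ is \emph{resonant} at $T$ if $v(\alpha+n)\ge T$ for an integer $n$ with $|n|<T$. This integer is unique because $p^T\ge2T$, and we denote it by $n_T(\alpha)$. We say that $\alpha$ is \emph{active} at $T$ if it is resonant, $\alpha\notin\Z$ and $n_T(\alpha)>0$.

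\begin{lemma}\label{lem:res}
Fix $\alpha,\beta\in\Kb$, $m\in\Z$ and $a\ge2$. The following hold for generic $T$.
\begin{enumerate}
\item If $\alpha$ is resonant, then $\alpha\in\Zp$ and $|n_T(\alpha)|<T/a$. If moreover $\alpha\notin\Z$, then $|n_T(\alpha)|>a$.
\item $\alpha$ is active if and only if $\alpha+m$ is, and then $n_T(\alpha+m)=n_T(\alpha)-m$.
\item If $\alpha$ and $\beta$ are active, so is $\alpha+\beta$, and $n_T(\alpha+\beta)=n_T(\alpha)+n_T(\beta)$.
\item If $\type(-\alpha)>0$, then $\alpha$ is not active.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the upper bound holds on $\cT(\alpha,a)$ and the other assertions hold for all large $T$. By the upper bound with $a=2$, a sum of two resonant numbers is resonant and $n_T$ is additive. Also $n_T(m)=-m$. Together with the lower bound in (1), this gives (2) and (3); in particular $\alpha+\beta$ cannot be an integer in (3). For (4) we may assume $\alpha\notin\Z$. Then $v(\alpha+n)\le cn$ for some $c$ and all $n\geq1$. If $\alpha$ were active we would have $T\le c\,n_T(\alpha)$, contradicting (1) for $a>c$.
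\end{proof}

\begin{construction}\label{cons:U}
Put
\[
N_T(W)=\bigoplus_{\lambda\in\Sigma\text{ active at }T}P_{\lambda+n_T(\lambda),K},\qquad \ol N_T(W)=\Kb\otimes_KN_T(W)\subset P .
\]
For generic $T$ these spaces are defined, independent of $\Sigma$ and functorial in $W$, by Lemma \ref{lem:res}. Taking components gives a projection $\pi_T\colon\wh P\to\ol N_T(W)$. Put
\[
\fn_T=N_T(\End W),\quad \ol\fn_T=\ol N_T(\End W),\quad U_T=1+\fn_T,\quad \ol U_T=1+\ol\fn_T .
\]
For an endomorphism $F$ of $\wh P$, write $F|_T=1+\pi_T(F)$.

Fix an adapted basis. By Lemma \ref{lem:res} there is a large set $\cT_0$ on which the following hold. First,
\begin{equation}\label{eq:n}
\ol\fn_T=\bigoplus t^n\Hom_{\Kb}(P_\mu,P_\lambda),
\end{equation}
where the sum is over $\lambda,\mu\in\Sigma$ and $0<n<T$ with $v(\lambda-\mu+n)\ge T$. Second, only integers $n<T/2$ occur in this sum. Third, $\ol\fn_T$ is closed under multiplication.

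Thus $\ol\fn_T$ is an algebra of polynomial matrices of bounded degree divisible by $t$, so it is nilpotent. Hence $U_T$ and $\ol U_T$ are unipotent groups. Their elements have determinant $1$ and are determined by their classes modulo $t^T$. For $T\le T'$ in $\cT_0$, formula \eqref{eq:n} gives
\begin{equation}\label{eq:trunc}
u|_T\equiv u\pmod{t^T}\qquad(u\in\ol U_{T'}).
\end{equation}
In particular $u\mapsto u|_T$ is a homomorphism $\ol U_{T'}\to\ol U_T$. It maps $U_{T'}$ into $U_T$.
\end{construction}

\subsection{Stokes structures}

For a vector or matrix of Laurent polynomials, $v$ denotes the least valuation of a coefficient. We need a notion of moderate growth that also applies to series.

\begin{defn}
A family $f_T\in\wh R$ is \emph{moderate} if there is an integer $c\ge1$ with the following property: for generic $T$, we have $f_T\in t^{-c}\Kb[[t]]$, and the coefficient of $t^n$ in $f_T$ has valuation $\ge-cT$ for all $n\le T/c$. A family in $\wh P$ is moderate if its coordinates in a basis of $P$ are.
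\end{defn}

\begin{lemma}\label{lem:mod}
\begin{enumerate}
\item Moderate families in $\wh R$ form a ring stable under $\partial$ and $G_K$.
\item A constant family $f\in\wh R$ is moderate if and only if $f\in R$.
\item A family $x_T$ in $\ol N_T(W)$ or $\ol U_T$ is moderate if and only if $v(x_T)\ge-cT$ for some $c$ and generic $T$. The same holds for a fixed finite product of such families and constant Laurent polynomial matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
If two families satisfy the definition with $c$, their product satisfies it with $2c$ once $T\ge2c^2$. The rest of (1) is clear. Let $f=\sum f_nt^n$ be moderate. For $n$ large, Lemma \ref{lem:large} gives an admissible $T\in[cn,Ccn]$. So $v(f_n)\ge-Cc^2n$ and $f\in R$. The converse is clear. In (3), for any fixed $c$ the degrees are less than $T/c$ for generic $T$, by Lemma \ref{lem:res}(1).
\end{proof}

In particular, moderateness does not depend on the basis of $P$, and $\phi$ preserves it.

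\begin{defn}\label{def:stokes}
A \emph{geometric Stokes function} on $W$ is a family $u_T\in\ol U_T$, with entries in $L[t^{\pm1}]$ for some $L$ independent of $T$, such that:
\begin{enumerate}
\item[(S1)] the family $u_T^{-1}\phi(u_T)$ is moderate;
\item[(S2)] there is a large set $\cT$ such that for each $b\geq1$ there is $c$ with
\[
v(u_T^{-1}\cdot u_{T'}|_T)\ge-cT\qquad\text{for all }T,T'\in\cT\text{ with }T\le T'\le bT .
\]
\end{enumerate}
It is a \emph{Stokes function} if $u_T\in U_T$; the condition on $L$ is then automatic. Two families $u,u'$ in $\ol U_T$ are \emph{equivalent}, written $u\sim u'$, if $u_T^{-1}u'_T$ is moderate. A \emph{Stokes structure} is an equivalence class of Stokes functions.
\end{defn}

The inverse of an element of $\ol U_T$ is its adjugate, so $\sim$ is an equivalence relation. It preserves (S1) and (S2), because for $u'=uh$ we have
\begin{equation}\label{eq:gauge}
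u'^{-1}\phi(u')=h^{-1}\bigl(u^{-1}\phi(u)\bigr)h+h^{-1}\phi(h)
\end{equation}
and $u_T'^{-1}\cdot u'_{T'}|_T=h_T^{-1}(u_T^{-1}\cdot u_{T'}|_T)\,h_{T'}|_T$. If $u$ and $u'$ are Stokes functions on $W$ and $W'$, then $u\otimes u'=(u\otimes1)(1\otimes u')$ is one on $W\otimes W'$. This follows from functoriality of $N_T$, the Leibniz rule and multiplicativity of $|_T$. So the tensor category $\St_K$ of the introduction is well defined, and it involves no choices.

\section{Main theorems I: classification}\label{sec:class}

We first classify the $\phi$-stable lattices in $\wh P$, and then impose Galois stability. Fix an adapted basis and the set $\cT_0$ of Construction \ref{cons:U}. A \emph{basis matrix} of a lattice $M$ is a matrix whose columns form an $R$-basis of $M$.

\begin{defn}
A lattice $M$ \emph{matches} a family $u_T\in\ol U_T$ if $F^{-1}u_T$ and $u_T^{-1}F$ are moderate, where $F$ is a basis matrix of $M$.
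\end{defn}

By Lemma \ref{lem:mod}, this condition depends neither on $F$ nor on the basis of $P$. It depends on $u$ only up to equivalence. If $M$ matches $u$ and $M'$ matches $u'$, then $M\otimes M'$ matches $u\otimes u'$, and $gM$ matches $g(u)$ for $g\in G_K$.

\begin{lemma}\label{lem:match}
Suppose that $M\subset\wh P(W)$ matches $u$ and $M'\subset\wh P(W')$ matches $u'$. A morphism $f\colon W\to W'$ maps $M$ into $M'$ if and only if $(u'_T)^{-1}fu_T$ is moderate. In particular, when $W=W'$, we have $M=M'$ if and only if $u\sim u'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mod}(2), $f(M)\subset M'$ if and only if the constant family
\[
F'^{-1}fF=(F'^{-1}u'_T)\,\bigl((u'_T)^{-1}fu_T\bigr)\,(u_T^{-1}F)
\]
is moderate. The two outer factors and their inverses are moderate.
\end{proof}

\subsection{From lattices to Stokes functions}

Let $M$ be a $\phi$-stable lattice. Multiply any basis matrix on the right by a close Laurent polynomial approximation of its inverse. This gives a basis matrix $F\in1+t\Mat_r(L[[t]])$. In the basis $F$, the operator $\phi$ becomes
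\[
\nabla=\partial+\Lambda+A,\qquad A=F^{-1}\phi(F)=\sum_{n\ge1}A_nt^n .
\]
The series $A$ converges because $M$ is $\phi$-stable. We assume that $L$ contains $\Sigma$ and the entries of $\Lambda$. Choose an integer $s\ge0$ such that $p^s\Lambda$ and all the $p^{sn}A_n$ are integral.

The next estimate is the main point of the paper.

\begin{prop}\label{prop:key}
Put $u_T=F|_T$ and $H_T=F^{-1}u_T$. There is a constant $c$ such that, for all $T\in\cT_0$, the coefficients of degree $<T$ of $H_T$ and $H_T^{-1}$ have valuation $\ge-cT$. Moreover $u$ is a geometric Stokes function, and $M$ matches it.
\end{prop}

\begin{proof}
Consider the operator $\psi=p^s\phi$ on $X=(L[t]/t^T)^r$. It preserves the $\mathcal O_L$-lattice $X^\circ$ spanned by the vectors $(t/p^s)^nFe_i$ with $0\le n<T$. Its characteristic polynomial is
\[
\prod_{i=1}^r\prod_{n=0}^{T-1}\bigl(Y-p^s(\lambda_i+n)\bigr).
\]
Fix $j$. Write this polynomial as $Q_1Q_2$, where $Q_1$ collects the factors with $v(\lambda_i+n-\lambda_j)\ge T$. Then $Q_1,Q_2\in\mathcal O_L[Y]$ are monic and coprime. For each $i$ at most one $n$ contributes to $Q_1$, so $\deg Q_1\le r$.

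We bound the valuation of their resultant $\Delta$. If $p^s\mu$ is a root of $Q_1$ and $p^s(\lambda_i+n)$ is a root of $Q_2$, then
\[
v(\lambda_i+n-\mu)=v(\lambda_i+n-\lambda_j)<T .
\]
Fix $i$ and $\mu$, and let $n_0$ maximize this valuation. For $n\ne n_0$ the valuation is at most $v(n-n_0)$. Its sum over $n$ is therefore at most
\[
T+v(n_0!)+v\bigl((T-1-n_0)!\bigr)\le2T .
\]
Summing over $i$ and $\mu$ gives $v(\Delta)\le r^2(s+2)T$.

Write $\Delta=B_1Q_1+B_2Q_2$ with $B_1,B_2\in\mathcal O_L[Y]$. The projector of $X$ onto $\ker Q_1(\psi)$ along $\ker Q_2(\psi)$ is $\Pi=\Delta^{-1}(B_2Q_2)(\psi)$. Hence $\Pi X^\circ\subset\Delta^{-1}X^\circ$. On the other hand, $\Pi$ keeps exactly the components in those $t^nP_\lambda$ with $v(\lambda+n-\lambda_j)\ge T$. By \eqref{eq:n} and $F\equiv1\pmod t$, we get $\Pi(Fe_j)=u_Te_j$. So $u_Te_j\in\Delta^{-1}X^\circ$. This says that the coefficients of degree $<T$ of $H_Te_j$ have valuation at least $-r^2(s+2)T-sT$.

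Since $\det u_T=1$, we have $H_T^{-1}=\det(F)\operatorname{adj}(H_T)$. Moreover $\partial(\det F)/\det F=\operatorname{tr}A$, so
\[
\det F=\exp\Bigl(\sum_{n\geq 1}\operatorname{tr}(A_n)t^n/n\Bigr)
\]
converges. This gives the bound for $H_T^{-1}$. In particular $M$ matches $u$.

Condition (S1) follows from $u_T^{-1}\phi(u_T)=H_T^{-1}AH_T+H_T^{-1}\phi(H_T)$. For $T\le T'$ in $\cT_0$, formula \eqref{eq:trunc} gives $u_T^{-1}\cdot u_{T'}|_T\equiv H_T^{-1}H_{T'}\pmod{t^T}$. The left side has degree $<T$, so its valuation is at least $-c(T+T')$. This proves (S2).
\end{proof}

\subsection{From Stokes functions to lattices}

\begin{prop}\label{prop:build}
Every geometric Stokes function $u$ is matched by a $\phi$-stable lattice.
\end{prop}

\begin{proof}
Let $\cT\subset\cT_0$ be a large set as in (S2). By Lemma \ref{lem:large} there are a constant $b$ and a sequence $T_k\in\cT$ with $2T_k\le T_{k+1}\le bT_k$. Put
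\[
h_k=(u_{T_{k+1}}|_{T_k})^{-1}u_{T_k},\qquad F_k=u_{T_k}h_{k-1}\cdots h_1h_0 .
\]
By (S2) and the adjugate formula, $v(h_k)\ge-cT_k$ for some $c$. By \eqref{eq:trunc}, $u_{T_{k+1}}h_k\equiv u_{T_k}\pmod{t^{T_k}}$, so $F_{k+1}\equiv F_k\pmod{t^{T_k}}$. Hence the $F_k$ converge $t$-adically to a matrix $F\in1+t\Mat_r(L[[t]])$ of determinant $1$.

Let $T\in\cT$ with $T\ge T_0$, and choose $k$ with $T\le T_k\le bT$. Then
\[
u_T^{-1}F\equiv(u_T^{-1}\cdot u_{T_k}|_T)\,h_{k-1}\cdots h_0\pmod{t^T}.
\]
The first factor is bounded by (S2). The product of the others has valuation at least
\[
-c(T_0+\dots+T_{k-1})\ge-cT_k\ge-cbT .
\]
So $G_T=u_T^{-1}F$ is moderate, and so is its adjugate $G_T^{-1}$. Thus the lattice with basis matrix $F$ matches $u$.

Finally, apply \eqref{eq:gauge} to $F=u_TG_T$. By (S1), the constant family $F^{-1}\phi(F)$ is moderate, hence convergent. So the lattice is $\phi$-stable.
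\end{proof}

\subsection{Galois descent}

\begin{prop}\label{prop:descent}
Let $M$ match a geometric Stokes function $u$. Then $M$ is $G_K$-stable if and only if $u$ is equivalent to a Stokes function. In that case one such Stokes function is
\[
u_T^\natural=\frac1{[L:K]}\sum_{g\in\Gal(L/K)}g*u_T ,
\]
for any sufficiently large finite Galois extension $L/K$.
\end{prop}

\begin{proof}
We first show that $g*u\sim g(u)$ for every $g\in G_K$. The identity
\[
u^{-1}\phi^{j+1}(u)=\phi\bigl(u^{-1}\phi^j(u)\bigr)+\bigl(u^{-1}\phi(u)\bigr)\bigl(u^{-1}\phi^j(u)\bigr)
\]
and (S1) show that $u^{-1}\phi^j(u)$ is moderate for each fixed $j$. The space $\Kb\cdot1\oplus\ol\fn_T$ has dimension at most $r^2$, and the eigenvalues of $\phi$ on it lie in $\Zp$. Also $\ell(g)^j/j!$ lies in $\Zp$ and tends to $0$. By the Cayley--Hamilton theorem, $\exp(-\ell(g)\phi)$ acts on this space as a $\Zp$-linear combination of the $\phi^j$ with $j<r^2$. Hence $u^{-1}\exp(-\ell(g)\phi)(u)$ is moderate. Applying $g$, we find that $g(u)^{-1}(g*u)$ is moderate.

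If $u$ is a Stokes function, then $g(u)\sim g*u=u$. So $gM=M$ by Lemma \ref{lem:match}.

Conversely, let $M$ be $G_K$-stable. By Lemma \ref{lem:match}, $u\sim g(u)\sim g*u$ for all $g$. By Construction \ref{cons:K}, there is a finite Galois extension $L/K$ such that $G_L$ fixes every $u_T$ under $*$. The average $u^\natural_T$ lies in the affine space $1+\ol\fn_T$ and is $*$-invariant, so it lies in $U_T$. The family $u^{-1}u^\natural$ is an average of finitely many moderate families. Hence $u^\natural\sim u$, and $u^\natural$ is a Stokes function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:match} and Propositions \ref{prop:key}, \ref{prop:build} and \ref{prop:descent}, matching is a bijection between stable lattices in $\wh P(W)$ and Stokes structures on $W$. It respects tensor products. By Lemma \ref{lem:match}, it identifies the morphisms that preserve lattices with the morphisms of $\St_K$. Now apply Proposition \ref{prop:dict}.
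\end{proof}

\section{Main theorems II: cohomology}\label{sec:coh}

Let $W^\dagger$, $M$ and $u$ correspond to one another. For a family $x_T\in N_T(W)$, put
\[
\tilde u_T=\begin{pmatrix}u_T&x_T\\0&1\end{pmatrix}\in U_T(W\oplus\Bp).
\]
This is a Stokes function exactly when $u_T^{-1}\phi(x_T)$ is moderate and $u_T^{-1}(\pi_T(x_{T'})-x_T)$ satisfies the bound in (S2). Both conditions are $K$-linear in $(x_T)$. Two such Stokes functions are equivalent exactly when $u_T^{-1}(x_T-x'_T)$ is moderate. So $\cH(W,u)$ is the set of their equivalence classes.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Put $M^+=\Kb\otimes_{K_\infty}D^\dagger$, and let $\wh M^+$ be its span over $\bigcup_LL[[t]]$. Then $\wh M^+/M^+=\wh P/M$. For $n\gg0$, the operator $\phi$ is bijective on $t^n\wh M^+$ and on $t^nD$, since it is bijective on their $t$-adic graded pieces. So $\wh M^+$ and $\Kb\otimes_{K_\infty} D$ both have the same $\phi$-cohomology as $M^+/t^nM^+$. We obtain an exact sequence
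\[
0\to H^0(\phi,M^+)\to H^0(\phi,\wh M^+)\to(\wh P/M)^{\phi=0}\to H^1(\phi,M^+)\to H^1(\phi,\wh M^+)\to0 .
\]
By Theorem \ref{thm:decomp}, the four outer terms are the corresponding Galois cohomology groups tensored with $\Kb$.

The action of $G_K$ on the middle term is discrete too. Indeed, if $\phi x\in M$ and $g$ is near $1$, then Lemma \ref{lem:exp} gives
\[
gx-x=\sum_{j\ge1}\frac{\ell(g)^j}{j!}\phi^{j-1}(\phi x).
\]
This series converges in $M$, as in the proof of Proposition \ref{prop:dict}. By Galois descent, the sequence stays exact after taking $G_K$-invariants. It remains to identify $(\wh P/M)^{\phi=0,G_K}$ with $\cH(W,u)$.

The map $x\mapsto M_x=M+R\cdot(x,1)$ is a bijection from $(\wh P/M)^{\phi=0,G_K}$ onto the set of stable lattices in $\wh P\oplus\wh R$ which contain $M$ and project into $R$. By Lemma \ref{lem:match}, the lattice matching any Stokes function $\tilde u$ as above belongs to this set.

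Conversely, given $x$, we may change it by an element of $M$ so that its coordinates lie in $tL[[t]]$. (Take $0\in\Sigma$ if $W$ has an integer weight.) By Proposition \ref{prop:key}, $M_x$ matches
\[
\begin{pmatrix}F|_T&\pi_T(x)\\0&1\end{pmatrix}\sim\begin{pmatrix}u_T&\pi_T(x)\\0&1\end{pmatrix}.
\]
The average in Proposition \ref{prop:descent} then has the form $\tilde u$. This gives the required bijection. It is $K$-linear, because $x$ corresponds to $(x_T)$ exactly when $u_T^{-1}(x-x_T)$ is moderate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
If all $\type(-\lambda_i)>0$, then $N_T(W)=0$ for generic $T$ by Lemma \ref{lem:res}(4).

Now suppose that $\lambda\in\Sigma$ has $\type(-\lambda)=0$. By the proof of (1), it suffices to show that $(\wh P/M)^{\phi=0}$ has $\Kb$-dimension at least $2^{\aleph_0}$. We use the notation $F,A,\nabla,s,H_T,c$ of Proposition \ref{prop:key}, with $c$ a positive integer, and we take $u_T=F|_T$.

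Choose $e\neq0$ in $P_\lambda$ with $\phi e=\lambda e$ and with coordinates in $L$. Then $y=F^{-1}e$ satisfies $\nabla y=\lambda y$. For $T\in\cT_0$ choose $a_T\in L^\times$ such that $z_T=a_Tu_T^{-1}e$ has $v(z_T)=0$. Let $y_T$ be the part of $a_Ty$ of degree $<T$. Modulo $t^T$ we have $y_T\equiv H_Tz_T$ and $z_T\equiv H_T^{-1}y_T$. Therefore:
\begin{enumerate}
\item[(i)] $v(y_T)\ge-cT$;
\item[(ii)] some coefficient of $y_T$ of degree at most $\deg z_T$ has valuation at most $cT$.
\end{enumerate}

We now choose positive integers $n_k$ and scales $T_k\in\cT_0$, for $k\ge2$, such that
\[
n_k\le T_k/k,\qquad \deg z_{T_k}\le T_k/k,\qquad v(\lambda+n_k)\ge3cT_k,\qquad n_{k+1}>n_k+T_k .
\]
This is possible. For fixed $k$, the second condition holds on a large set, by Lemma \ref{lem:res}(1). That set meets $[kn,C_kn]$ for some $C_k$ and all large $n$. By \eqref{eq:type}, there are arbitrarily large $n$ with $v(\lambda+n)\ge3cC_kn$.

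Put $x_k=p^{-2cT_k}t^{n_k}y_{T_k}$. Dropping the index $k$, we have
\[
\nabla x=(\lambda+n)x+p^{-2cT}t^n(\nabla-\lambda)y_T .
\]
The first term has integral coefficients, by (i). The series $(\nabla-\lambda)y_T$ is the part of $Ay_T$ of degree $\ge T$. So the second term involves only degrees $m\ge T$, and its coefficient of $t^m$ has valuation at least $-sm-3cT$. Hence, for all $k$ and $m$, the coefficient of $t^m$ in $\nabla x_k$ has valuation at least $-(s+3c)m$.

For any set $I$ of indices, the series $x_I=\sum_{k\in I}x_k$ therefore has $\nabla x_I$ convergent. So $Fx_I$ defines an element of $(\wh P/M)^{\phi=0}$.

The $x_k$ involve disjoint sets of powers of $t$. By (ii), $x_k$ has a coefficient of degree at most $2T_k/k$ and valuation at most $-cT_k$. So $\sum_k b_kx_k$ diverges whenever $b_k$ takes a fixed non-zero value infinitely often. Let $I$ run through a family of $2^{\aleph_0}$ infinite sets with pairwise finite intersections. The classes of the $Fx_I$ are then linearly independent.
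\end{proof}

\section{Main theorems III: convergence}\label{sec:conv}

We construct explicit Stokes functions whose resonances occur one after another. Write $E_\alpha=P_\alpha(\End W)$, so that $\fs(W)=\bigoplus_{\type(-\alpha)=0}E_\alpha$. On any $P(W')$, let $\nu$ be the nilpotent part of $\phi$. It commutes with $t$.

\begin{construction}\label{cons:sparse}
Suppose $\fs(W)\ne0$. Consider one of the finitely many classes $\alpha+\Z$ occurring in $\fs(W)$. By \eqref{eq:type}, we can choose its representative $\alpha$ so that $v(\alpha+n)/n$ is unbounded on the positive multiples $n$ of $2(p-1)$. Choose a $K$-basis of $E_{\alpha,K}$. The union $\mathcal B$ of these bases is finite and spans $\fs(W)$ over $\Kb[t^{\pm1}]$.

Let $X_1,X_2,\dots$ run cyclically through $\mathcal B$, with $X_k\in E_{\alpha_k,K}$. Choose positive multiples $n_k$ of $2(p-1)$ such that $\epsilon_k=\alpha_k+n_k$ and $v_k=v(\epsilon_k)$ satisfy
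\[
v_k\ge kn_k,\qquad n_{k+1}>v_k .
\]
The intervals $J_k=(n_k,v_k]$ are disjoint. Define $\sigma_{k,j}\in E_{j\epsilon_k,K}$ by
\[
\sigma_{k,0}=1,\qquad \sigma_{k,j}=(j\epsilon_k+\nu)^{-1}(\sigma_{k,j-1}\,t^{n_k}X_k)\quad(j\geq1).
\]
Since $\alpha_k\notin\Q$, we have $E_{j\epsilon_k}=0$ for all $j$ beyond a bound independent of $k$. So $\sigma_k=\sum_j\sigma_{k,j}$ is a finite sum. There is a constant $c$, independent of $k$, such that
\[
\phi(\sigma_k)=\sigma_kt^{n_k}X_k,\qquad v(\sigma_k)\ge-cv_k,\qquad\sigma_k\equiv1\pmod{t^{n_k-c}} .
\]
For generic $T\in J_k$, the number $\alpha_k$ is active with $n_T(\alpha_k)=n_k$. Since $\fn_T$ is an algebra and a sum of spaces $E_{\beta,K}$, induction on $j$ gives $\sigma_k\in U_T$. For a set $I$ of positive integers, put
\[
u^I_T=\sigma_k\quad\text{if $T\in J_k$ with $k\in I$},\qquad u^I_T=1\quad\text{otherwise.}
\]
\end{construction}

\begin{lemma}\label{lem:sparse}
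\begin{enumerate}
\item The family $u^I$ is a Stokes function.
\item Let $W'\in\Rep_{G_K}(\Bp)$ and $0\ne Z\in P_\beta(W')$. Let $x_T\in P(W')$ be a family. Suppose that for infinitely many $k$, the component of $x_T$ in $P_{\beta+n_k}(W')$ is $t^{n_k}(\epsilon_k+\nu)^{-1}Z$ for generic $T\in J_k$. Then $(x_T)$ is not moderate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition (S1) holds because $v(t^{n_k}X_k)$ is bounded. Let $T\le T'\le bT$ be generic. If $T$ and $T'$ lie in the same $J_k$, then $u^I_{T'}|_T=u^I_T$. Suppose they do not. If $T'\in J_{k'}$, then $T\le n_{k'}$, so $\sigma_{k'}|_T=1$ because $\fn_T$ has degree $<T/2$. Hence $u^I_{T'}|_T=1$. If $T\in J_k$, then $v_k<T'\le bT$, so $v(\sigma_k^{-1})\ge-rcbT$. This proves (S2).

(2) Let $j$ be maximal with $\nu^jZ\ne0$. Then $\nu^j(\epsilon_k+\nu)^{-1}Z=\epsilon_k^{-1}\nu^jZ$, so the given component has valuation at most $-v_k+O(1)$. Its degree is $n_k+O(1)$. By Lemma \ref{lem:res}(1), for any fixed $c$ this degree is less than $T/c$ for generic $T\in J_k$. By Lemma \ref{lem:large}, every large set contains elements $T_k\in J_k$ with $T_k=O(n_k)$, for all large $k$. Since $v_k/T_k\to\infty$, the family is not moderate.
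\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Every morphism $W\to W'$ is a morphism $(W,1)\to(W',1)$. So $W\mapsto(W,1)$ is a fully faithful tensor functor. The resulting functor to $\Rep_{G_K}(\Bd)$ is exact, because $\Bp$ is the completion of the discrete valuation ring $\Bd$ and hence faithfully flat over it.

(2) If all the differences have positive type, then $U_T=\{1\}$ for generic $T$ by Lemma \ref{lem:res}(4). Otherwise $\fs(W)\ne0$ and Construction \ref{cons:sparse} applies. Suppose that $I\setminus I'$ is infinite and that $f\colon(W,u^I)\to(W,u^{I'})$ is an isomorphism. The family $f^{-1}(u^{I'}_T)^{-1}fu_T^I$ is moderate. For $k\in I\setminus I'$ it equals $\sigma_k$ on $J_k$, and so has the component $t^{n_k}(\epsilon_k+\nu)^{-1}X_k$. Some element of $\mathcal B$ equals $X_k$ for infinitely many of these $k$. This contradicts Lemma \ref{lem:sparse}(2). Now take $2^{\aleph_0}$ infinite sets $I$ with pairwise finite intersections.

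(3) If all the differences have positive type, then every object with weights in $S$ has trivial Stokes structure, and we apply (1). Conversely let $\lambda,\mu\in S$ with $\type(\lambda-\mu)=0$. For $L$ large, $g\mapsto\exp(\lambda\ell(g))\in L^\times$ defines a rank one $\Bp$-representation of $G_L$. The Sen weights of its induction to $G_K$ are the conjugates of $\lambda$. Do the same for $\mu$ and take the direct sum. This object has weights in $S$, and by (2) it has non-isomorphic convergent lattices. So base change is not an equivalence.

(4) Let $u$ be a Stokes function on $W$. By Lemma \ref{lem:res}(4), every component of $u_T-1$ lies in $\fs(W)$ for generic $T$. If $\fs(W)$ preserves $P(W')$, then $u$ restricts to a Stokes function $u'$ on $W'$. The inclusion is a morphism $(W',u')\to(W,u)$. This proves the first assertion.

For the second we may assume $\fs(W)\neq0$. Take $u=u^I$, with $I$ the set of all positive integers, and let $W^\dagger$ and $M$ be the corresponding lattices. Suppose that $W'$, of rank $d>0$, comes from a subrepresentation of $W^\dagger$. Let $w\in P_\beta(\bigwedge^dW')$ generate $P(\bigwedge^dW')$. Then $\nu w=0$. By (2), the only stable lattice in the rank one module $\wh P(\bigwedge^dW')$ is $Rw$. Hence $w\in\bigwedge^dM$. Since $M$ matches $u$, the family $(\bigwedge^du_T^{-1})w$ is moderate.

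Let endomorphisms $X$ of $P(W)$ act on $\bigwedge^dP(W)$ as derivations, and write $X\cdot w$ for this action. For $T\in J_k$, the component of $(\bigwedge^du_T^{-1})w$ with eigenvalue $\beta+\epsilon_k$ is
\[
-\sigma_{k,1}\cdot w=-t^{n_k}(\epsilon_k+\nu)^{-1}(X_k\cdot w).
\]
By Lemma \ref{lem:sparse}(2), $X\cdot w=0$ for every $X\in\mathcal B$. Now $P(W')=\{x\in P(W):x\wedge w=0\}$. So each $X\in\mathcal B$ preserves $P(W')$, and hence $\fs(W)$ does.
\end{proof}

\section{Addendum: $\Qp$-representations}\label{sec:add}

For $V\in\Rep_{G_K}(\Qp)$, the representation $V\otimes\Bp$ has two natural convergent lattices: the canonical one, and $V\otimes\Bd$. We show that they can differ. Our argument covers a comeagre set of weights; it does not cover every $\lambda$ with $\type(-\lambda)=0$.

\begin{prop}
Let $K/\Qp$ be finite. For all $\lambda$ in a comeagre subset of $\Zp\setminus\Z$, the map
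\[
H^1(G_K,\Qp(\eta_\lambda))\to H^1(G_K,\Bd(\eta_\lambda))
\]
is injective. For such $\lambda$, there are non-split extensions $V$ of $\Qp$ by $\Qp(\eta_\lambda)$, and for each of them the Stokes structure of $V\otimes\Bd$ is non-trivial.
\end{prop}

\begin{proof}
Fix $g_0\in G_K$ with $\ell(g_0)\ne0$. Call a cocycle $z$ \emph{normalized} if $z(g_0)=0$ and $\min_gv(z(g))=0$. For $\lambda\ne0$ we have $\eta_\lambda(g_0)\neq1$. So a normalized cocycle is never a coboundary, and every non-zero class is a multiple of the class of a normalized cocycle.

Let $Z_m$ be the set of $\lambda\neq0$ for which some normalized cocycle has the form
\[
z(g)=\eta_\lambda(g)g(x)-x\qquad\text{with }x\in p^{-m}\mathbf A_{\mathrm{inf}}\langle\xi/p^m\rangle .
\]
Injectivity holds for non-zero $\lambda$ outside $\bigcup_mZ_m$. The negative integers are dense in $\Zp$. So it suffices to show that no negative integer $-n$ is a limit of points $\lambda_j\in Z_m$.

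Suppose otherwise, and let $z_j$ and $x_j$ be the corresponding data. The pairs $(z_j,\eta_{\lambda_j})$ are continuous homomorphisms $G_K\to\Zp\rtimes\Zp^\times$. Since $G_K$ is topologically finitely generated, a subsequence of the $z_j$ converges uniformly. The limit $z$ is a normalized cocycle for $\eta_{-n}$.

The $x_j$ are bounded in the Banach space $B=(\Bp/t^{n+1})(\eta_{-n})$. Hence $z$ is a uniform limit of coboundaries with values in $B$. By Theorem \ref{thm:decomp}, $t^{n+1}\Bp(\eta_{-n})$ has no cohomology, so $H^1(G_K,B)=H^1(G_K,\Bp(\eta_{-n}))$. This space is finite-dimensional, so the coboundaries are closed by the open mapping theorem. Thus $z$ is a coboundary in $\Bp(\eta_{-n})$.

However, for $L/\Qp$ finite and $n\geq1$, the map $H^1(G_L,\Qp(-n))\to H^1(G_L,\mathbf B_{\mathrm{dR}}(-n))$ is injective \cite[Example 3.9]{BK90}. Choose $L$ such that $\eta_{-n}=\chi^{-n}$ on $G_L$. Restriction to $G_L$ is injective on cohomology, so $z$ is a coboundary in $\Qp(\eta_{-n})$. This is a contradiction, and the first assertion follows.

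Non-split extensions $V$ exist by Tate's Euler characteristic formula. The extension $V\otimes\Bp$ splits, because $H^1(G_K,\Bp(\eta_\lambda))=0$ for $\lambda\notin\Z$. If the Stokes structure of $V\otimes\Bd$ were trivial, the splitting would descend to $\Bd$ by Theorem \ref{thm:C}(1). This contradicts injectivity.
\end{proof}

\begin{thebibliography}{ALBRCS}

\bibitem[ALBRCS]{ALBRCS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[BV89]{BV89} D.~G.~Babbitt and V.~S.~Varadarajan, \emph{Local moduli for meromorphic differential equations}, Ast\'erisque 169--170 (1989).

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[Cla66]{Cla66} D.~N.~Clark, \emph{A note on the $p$-adic convergence of solutions of linear differential equations}, Proc. Amer. Math. Soc. 17 (1966), 262--269.

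\bibitem[Col08]{Col08} P.~Colmez, \emph{Conducteur d'Artin d'une repr\'esentation de de Rham}, Ast\'erisque 319 (2008), 187--212.

\bibitem[Fon04]{Fon04} J.-M.~Fontaine, \emph{Arithm\'etique des repr\'esentations galoisiennes $p$-adiques}, Ast\'erisque 295 (2004), 1--115.

\bibitem[GW26]{GW} H.~Gao and Y.~Wang, \emph{Galois representations over convergent de Rham period ring}, arXiv:2604.21605.

\bibitem[Ked15]{Ked15} K.~S.~Kedlaya, \emph{Local and global structure of connections on nonarchimedean curves}, Compos. Math. 151 (2015), 1096--1156.

\bibitem[Ked22]{Ked22} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, 2nd ed., Cambridge University Press, 2022.

\bibitem[vdPT06]{vdPT} M.~van der Put and L.~Taelman, \emph{Local $p$-adic differential equations}, in: $p$-adic mathematical physics, AIP Conf. Proc. 826, 2006.

\end{thebibliography}

\end{document}
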